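\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{openProb}{Open Problem}

\title{Exponential Lower Bounds on the Running Time of Two-Way Quantum Finite Automata for Languages of Small Nonregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

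\begin{document}
\maketitle

\begin{abstract}
Remscrim proved that a two-way finite automaton with quantum and classical states (2QCFA) needs expected time $D_L(n)^{\Omega(1)}$ to recognize a language $L$ with bounded error, where $D_L$ is the nonregularity of $L$. We strengthen this bound by a term that is exponential in a different hardness measure. It follows that $\{a^ib^j:i<j\}$ and the language of balanced parentheses require time $2^{\Omega(n)}$, and that $\{a^ib^{i^2}\}$ requires time $2^{\Omega(\sqrt n)}$, although all three have $D_L(n)=O(n)$.

For word problems we obtain a dichotomy. Virtually abelian groups were known to have polynomial-time recognizers, and we show that every other finitely generated group requires time $2^{\Omega(n)}$. This settles Remscrim's question about the Heisenberg group. Moreover, a group whose word problem is recognized by a 2QCFA in any amount of time is linear modulo a normal subgroup of order at most two. The lower bounds allow arbitrary complex transition amplitudes.
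\end{abstract}

\section{Introduction}\label{sec:intro}

A constant number of qubits can save a two-way finite automaton an exponential amount of time. Ambainis and Watrous \cite{AW} introduced the two-way finite automaton with quantum and classical states (2QCFA) and showed that it recognizes $L_{eq}=\{a^ib^i:i\ge0\}$ with bounded error in expected polynomial time. A probabilistic automaton needs exponential time for the same task \cite{Fre,GW}. They also showed that a 2QCFA recognizes palindromes in exponential time.

The general lower bound for this model is due to Remscrim \cite{R21}. It is stated in terms of the \emph{nonregularity} $D_L(n)$ of Dwork and Stockmeyer \cite{DS}, which is the least number of states of a one-way deterministic automaton that agrees with $L$ on all words of length at most $n$. If a 2QCFA recognizes $L$ with bounded error in expected time $T(n)$, then
\begin{equation}\label{eq:rem}
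T(n)=\Omega\big(D_L(n)^a\big)
\end{equation}
for some $a>0$ depending on the number of states. In particular, palindromes require exponential time. Say \cite{Say25,Say26} has since derived time and space hierarchies from Remscrim's bounds. To our knowledge, however, no superpolynomial lower bound was known for a language of polynomial nonregularity.

The example of $L_{eq}$ shows that no such bound can follow from $D_L$ alone, and Remscrim asked whether another hardness measure gives more \cite[Section 7]{R21}. We provide one. Consider the words $u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_k$ obtained by pumping $k$ fixed blocks. Informally, an \emph{interlacing} of $L$ is a family of members and nonmembers of this form that cannot be told apart by the approximate sizes of the exponents, or by rotations through angles linear in the exponents. Its \emph{depth} $I(n)$ is the size of the smallest exponent, as achieved by words of length at most $n$. The precise statement is Definition~\ref{def:inter}.

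\begin{theorem}\label{thm:main}
Suppose a 2QCFA recognizes $L$ with bounded error, in expected time at most $T(n)$ on inputs of length at most $n$. For every interlacing of $L$, of depth $I(n)$, there are $a,c>0$ such that
\[T(n)=\Omega\big(D_L(n)^a+2^{cI(n)}\big).\]
\end{theorem}

The first term is \eqref{eq:rem}; our contribution is the second. It can be exponentially larger than the first. Let $L_<=\{a^ib^j:i<j\}$, let $L_{bal}$ be the language of balanced parentheses, and let $L_{sq}=\{a^ib^{i^2}:i\ge0\}$. Each has nonregularity $O(n)$. Ambainis and Watrous \cite{AW} asked whether the last two have polynomial-time recognizers.

\begin{corollary}\label{cor:lang}
A bounded-error 2QCFA requires expected time $2^{\Omega(n)}$ for $L_<$ and for $L_{bal}$, and $2^{\Omega(\sqrt n)}$ for $L_{sq}$.
\end{corollary}

We next consider the word problem $W_G$ of a finitely generated group $G$. Remscrim showed that $W_G$ has a polynomial-time recognizer if $G$ is virtually abelian \cite{R20}. In the other direction, \eqref{eq:rem} gives a lower bound polynomial in the growth rate of $G$, so polynomial time forces $G$ to be virtually nilpotent \cite{R21}. The remaining nilpotent groups, the Heisenberg group among them, were left as Open Problem~3 of \cite{R21}. We replace the growth rate by an exponential in every case where this is possible.

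\begin{theorem}\label{thm:groups}
Let $G$ be a finitely generated group that is not virtually abelian. Every bounded-error 2QCFA for $W_G$ has expected running time $2^{\Omega(n)}$.
\end{theorem}

This is tight for groups that are linear over $\overline{\mathbb Q}$ (Proposition~\ref{prop:upper}). Groups of intermediate growth are handled by a result that needs no time bound.

\begin{theorem}\label{thm:linear}
Suppose a 2QCFA accepts $w$ with probability greater than $1/2$ exactly when $w\in W_G$. Then $G$ has a normal subgroup $G_0$ of order at most $2$ such that $G/G_0$ is linear over $\C$.
\end{theorem}

The central tool for Theorem~\ref{thm:main} is a multiplicative stability lemma. For classical Markov chains, small relative changes in the transition probabilities cause small changes in the absorption probabilities. This fact drives the lower bounds of \cite{GW,DS}. Its direct quantum analogue is false: Aaronson and Drucker \cite{AD} showed that automata of constant size can detect arbitrarily small changes in the bias of a coin, if their transitions are tuned to that change. For a fixed automaton, Kindler and O'Donnell \cite{KO} proved that the limiting acceptance probability is continuous in the bias on $(0,1)$. We prove stability for any weighted sum of finitely many fixed positive maps, uniformly as the weights tend to zero at unrelated rates. We then show that a long periodic block acts as such a sum, up to a unitary rotation and an exponentially small error.

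Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:transfer} analyzes how a 2QCFA crosses a block of its input. Section~\ref{sec:lower} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:lang}. Section~\ref{sec:groups} treats word problems, and Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Operations}

Let $\Herm(H)$ be the real space of Hermitian operators on a finite-dimensional Hilbert space $H$. A linear map $\Phi$ between such spaces is completely positive (CP) when its Choi matrix $J(\Phi)$ is positive semidefinite. Positive functionals are the case of one-dimensional output. An \emph{operation} is a CP map that does not increase trace. We write $\Phi\le\Phi'$ if $\Phi'-\Phi$ is CP; composition with CP maps preserves this order. We let $\|\Phi\|$ be the trace norm of $J(\Phi)$, and put $\Ad(U)\rho=U\rho U^\dagger$.

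For a CP map $\Phi$, define
\[\langle\Phi\rangle=\{\Xi:-c\Phi\le\Xi\le c\Phi\text{ for some }c>0\}.\]
This is the space of maps whose Choi matrix is supported on the support of $J(\Phi)$. Within it, $\Phi$ is an interior point of the CP cone. Hence there is a constant $c$ with $\Xi\le c\|\Xi\|\Phi$ for all $\Xi\in\langle\Phi\rangle$. Also, $\langle\Phi\rangle$ has a basis of CP maps whose sum is $\Phi$, obtained from a small simplex around a multiple of $\Phi$. We call such a basis \emph{adapted} to $\Phi$.

\subsection{The 2QCFA Model}

We use the general model of \cite{R21}. A 2QCFA $N$ has a finite set $C$ of classical states, a quantum register $\C^Q$, and a classical two-way head on a read-only tape $\#_Lw\#_R$. In each step, the classical state and the scanned symbol select a quantum instrument, that is, a finite family of CP maps whose sum preserves trace. The outcome determines the next classical state and the head movement. Amplitudes are arbitrary complex numbers. Recognition with \emph{bounded error} means that, for some $\epsilon<1/2$, members are accepted with probability at least $1-\epsilon$ and nonmembers with probability at most $\epsilon$.

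We regard both registers as one system $H=\C^Q\otimes\C^C$, whose second factor is measured in every step. We may assume that $N$ begins by walking to $\#_R$ in a fixed state $\rho_0$, and that it accepts only while scanning $\#_R$. This adds at most three sweeps of the tape. Running times always refer to the original machine.

\section{2QCFA Transfer Operators}\label{sec:transfer}

\subsection{Definition and Algebraic Properties}

A \emph{visit} to a tape segment $x$ lasts from the moment the head enters $x$ until it next leaves. Summing over finite computation paths gives four operations on $\Herm(H)$:
\[
\begin{array}{ll}
f_x:\ \text{enter on the left, leave on the right},&\quad l_x:\ \text{enter and leave on the left},\\
b_x:\ \text{enter on the right, leave on the left},&\quad r_x:\ \text{enter and leave on the right}.
\end{array}
\]
For the empty word, $f=b=\id$ and $l=r=0$. These are two-sided, untruncated versions of the transfer operators of \cite{R21}. The sums $f_x+l_x$ and $b_x+r_x$ are operations; the missing trace accounts for halting or looping inside $x$. Extending a segment adds paths, so $r_x\le r_{x'x}$ and $l_y\le l_{yy'}$. Splitting paths at the boundary between $x$ and $y$ gives
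\begin{equation}\label{eq:compose}
r_{xy}=r_y+\sum_{i\ge0}f_y(r_xl_y)^i\,r_xb_y.
\end{equation}

The map $\id-r_xl_y$ may be singular, because some states may circulate around the boundary forever. The next lemma removes them.

\begin{lemma}\label{lem:trap}
Let $X$ be an operation, $y$ a word, and $Z$ the space of fixed points of $Xl_y$.
\begin{enumerate}[(i)]
\item $Z$ is spanned by positive semidefinite operators. If $X'\ge X$ is an operation and $l_{y'}\ge l_y$, then $X'l_{y'}$ also fixes $Z$ pointwise.
\item If $\varpi$ is any linear projection with kernel $Z$, then $\det(\id-Xl_y\varpi)>0$ and
\[\sum_{i\ge0}f_y(Xl_y)^i=f_y(\id-Xl_y\varpi)^{-1}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The powers of $Xl_y$ are bounded, so their Ces\`aro means converge to a positive projection onto $Z$. Thus $Z$ is spanned by elements $\rho\ge0$. For such $\rho$, the operator $X'l_{y'}\rho$ dominates $\rho$ and has no larger trace, so it equals $\rho$. This proves (i).

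Since $f_y+Xl_y$ is an operation, the series in (ii) converges and $f_y$ vanishes on $Z$. The map $Xl_y\varpi$ vanishes on $Z$ and agrees with $Xl_y$ on the quotient by $Z$. Hence $f_y(Xl_y\varpi)^i=f_y(Xl_y)^i$. The eigenvalue $1$ of $Xl_y$ is semisimple, so the spectrum of $Xl_y\varpi$ lies in the closed unit disc and omits $1$. The determinant is therefore positive, and Abel summation gives the formula.
\end{proof}

We linearize \eqref{eq:compose} by the standard device of passing to minors. For a related reduction of probabilistic two-way automata to one-way automata, see Ka\c{n}eps \cite{Kan}. Fix a basis of $\Herm(H)$, and let $\mathbf m(X)$ be the vector of all minors of the matrix of $X$, including the empty minor $1$.

\begin{lemma}\label{lem:minors}
Fix matrices $A,B,C,D$ of the same size as $X$, and let $X$ range over matrices with $\id-XA$ invertible.
\begin{enumerate}[(i)]
\item $\det(\id-XA)$ and the entries of $\det(\id-XA)(\id-XA)^{-1}$ are linear functions of $\mathbf m(X)$, with coefficients polynomial in $A$.
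\item There is a matrix $\mu$, independent of $X$, such that
\[\det(\id-XA)\;\mathbf m\big(D+C(\id-XA)^{-1}XB\big)=\mu\,\mathbf m(X).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Laplace expansion and the Cauchy--Binet formula, any determinant $\det(C_0+C_1XC_2)$ is linear in $\mathbf m(X)$, with coefficients polynomial in the $C_i$. This covers (i). By the Schur complement formula, the coordinate of the left side of (ii) with row set $S$ and column set $S'$ is
\[\det\begin{pmatrix}\id-XA&-XB_{*,S'}\\ C_{S,*}&D_{S,S'}\end{pmatrix},\]
which has the same form.
\end{proof}

\subsection{Crossing a Long Periodic Block}

Fix a nonempty word $v$ and put
\[X_j=r_{v^j},\qquad F_j=\sum_{i\ge0}f_v(X_jl_v)^i.\]
Thus $F_j$ describes a first passage through one copy of $v$, with $j$ copies available to its left. As in the theory of quasi-birth-and-death chains \cite{LR}, cutting a path at its first passages gives
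\[f_{v^n}=F_{n-1}\cdots F_1F_0.\]
The operations $F_j$ increase with $j$, so they converge to an operation $F$.

\begin{lemma}\label{lem:rate}
There is a constant $c$ such that $(1-c/j)F\le F_j\le F$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Since $F-F_j\in\langle F\rangle$, it suffices to show that $e_j=\Tr J(F-F_j)$ is $O(1/j)$. This sequence decreases to $0$.

By Lemma~\ref{lem:trap}(i), the fixed space of $X_jl_v$ is the same for all $j\ge j_0$. Choose $\varpi$ for this space and let $A=l_v\varpi$. For $j\ge j_0$,
\[F_j=f_v(\id-X_jA)^{-1},\qquad X_{j+1}=r_v+f_v(\id-X_jA)^{-1}X_jb_v.\]
By Lemma~\ref{lem:minors}, $\mathbf m(X_j)$ is a positive multiple of $\mu^{j-j_0}\mathbf m(X_{j_0})$, and $e_j$ is a quotient of two fixed linear functions of this vector, with nonzero denominator. Unless $e_j$ is eventually zero, the Jordan form of $\mu$ gives
\[e_j=\gamma_j\,\frac{\alpha_j+o(1)}{\beta_j+o(1)},\qquad\gamma_j=\lambda^jj^d,\quad\lambda>0,\ d\in\Z.\]
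Here $\alpha_j$ and $\beta_j$ are nontrivial linear combinations of the $j$th powers of distinct numbers of modulus one. Both are bounded. By invertibility of the Vandermonde matrix, each exceeds a fixed positive constant in modulus at least once in every window of some fixed length.

Using this for $\alpha_j$ gives $\gamma_j=O(e_j)$ along a subsequence. Hence $\lambda<1$, or $\lambda=1$ and $d\le-1$. In either case $\gamma_j=O(1/j)$. Using it for $\beta_j$ gives $e_j=O(1/j)$ at least once in every window. Monotonicity extends this to all $j$.
\end{proof}

We use the following structure theorem of Wolf and P\'erez-Garc\'ia \cite[Theorem 8]{WP}. For a channel on $H$ there is an orthogonal decomposition $H=H_0\oplus\bigoplus_\alpha A_\alpha\otimes B_\alpha$, with positive definite states $\sigma_\alpha$ on $B_\alpha$, such that the eigenvectors with eigenvalues of modulus one span exactly the operators $0\oplus\bigoplus_\alpha x_\alpha\otimes\sigma_\alpha$. On these operators the channel permutes the $x_\alpha$ and conjugates them by unitaries. The same description holds for an operation. Indeed, adjoin a one-dimensional absorbing state that collects the lost trace; it forms a block of its own, which we discard.

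Call positive numbers $t(n)$, defined for large $n$, \emph{steady} if $t(n)/t(n')\to1$ whenever $n,n'\to\infty$ with $n/n'\to1$.

\begin{lemma}\label{lem:block}
For every nonempty word $v$ there are an integer $q\ge1$, a unitary $U$, a number $\theta\in(0,1)$, finitely many CP maps $\Gamma_i$, and steady sequences $t_i$ such that
\[f_{v^{qn}}=\Ad(U^n)\sum_it_i(n)\Gamma_i+O(\theta^n).\]
The same holds for $b_{v^{qn}}$, with possibly different data.
\end{lemma}
\begin{proof}
By symmetry we treat only $f$. Replacing $v$ by $v^q$ replaces $F$ by $F^q$, so we may assume that the permutation in the structure theorem for $F$ is trivial.

Let $P$ be the spectral projection of $F$ for the eigenvalues of modulus one. It is a limit of powers of $F$, hence an operation. On its range, $F$ acts as $\U=\Ad(U)$, where $U=\id\oplus\bigoplus_\alpha U_\alpha\otimes\id$. Let $\Delta_\alpha$ be compression to $R_\alpha=A_\alpha\otimes B_\alpha$, and put $P_\alpha=\Delta_\alpha P$. For some $\theta<1$, which we enlarge as needed,
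\[F^n=\U^nP+O(\theta^n),\qquad P_\alpha F=\U P_\alpha,\qquad P_\alpha P_\beta=\delta_{\alpha\beta}P_\alpha.\]

Let $s>2c$ be a large constant, with $c$ from Lemma~\ref{lem:rate}, and set $D_n=F_{s+n-1}\cdots F_s$. Then $f_{v^{s+n}}=D_nf_{v^s}$. Multiplying the inequalities of Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:sandwich}
(n/n')^{2c}\,F^{n'-n}D_n\le D_{n'}\le F^{n'-n}D_n\qquad(1\le n\le n').
\end{equation}

\emph{Step 1: separating the blocks.} The map $F$ fixes $\id\otimes\sigma_\alpha$, whose support is $R_\alpha$. Therefore $F$, and every $F_j\le F$, preserves $\Herm(R_\alpha)$. The sum of these spaces contains the range of $P$, so $F$ has spectral radius less than one on the quotient. As $F_j\to F$, the maps induced by $D_n$ on the quotient decay exponentially. Thus
\begin{equation}\label{eq:pinch}
D_n=\U^n\sum_\alpha W_n^\alpha+O(\theta^n),\qquad W_n^\alpha=\U^{-n}\Delta_\alpha D_n.
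\end{equation}
From now on we fix $\alpha$, write $W_n=W_n^\alpha$, and fix a basis adapted to $P_\alpha$.

\emph{Step 2: the maps $Z_n=\U^{-n}P_\alpha D_n$.} Let $\mathcal Y=\{Z\in\langle P_\alpha\rangle:P_\alpha Z=Z\}$, and define
\[\M_jZ=\U^{-1}ZF_j,\qquad\M Z=\U^{-1}ZF.\]
These maps preserve $\mathcal Y$, because $\U^{-1}P_\alpha F_j\le\U^{-1}P_\alpha F=P_\alpha$. Moreover, $Z_n=\M_s\cdots\M_{s+n-1}P_\alpha$.

Let $Z\in\mathcal Y$. For $\beta\ne\alpha$ we have $ZP_\beta\in\langle P_\alpha P_\beta\rangle=0$. Identify the range of $P_\alpha$ with $\Herm(A_\alpha)$ through $x\mapsto x\otimes\sigma_\alpha$ and the partial trace, both of which are CP. The restriction of $Z$ to this range then lies in $\langle\id\rangle$, which equals $\R\,\id$ because $J(\id)$ has rank one. Hence $ZP=\zeta(Z)P_\alpha$ for a linear functional $\zeta$ with $\zeta(P_\alpha)=1$. It follows that
\[\M^nZ=\U^{-n}ZF^n\longrightarrow\zeta(Z)P_\alpha.\]
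So $\M$ fixes $P_\alpha$ and is a strict contraction of $\ker\zeta$ in a suitable norm $|\cdot|$. For any $\eta>0$, every map sufficiently close to $\M$ preserves the cone
\[\{\beta(P_\alpha+E):\beta>0,\ E\in\ker\zeta,\ |E|\le\eta\}.\]
Take $\eta$ small and then $s$ large enough for every $\alpha$. We obtain $\beta_n>0$ such that all coordinates of $Z_n$ in the adapted basis lie in $[\beta_n/2,2\beta_n]$.

By \eqref{eq:sandwich}, $(n/n')^{2c}Z_n\le Z_{n'}\le Z_n$ for $n\le n'$. Therefore $\beta_n=\Omega(n^{-2c})$, and $\|Z_n-Z_{n'}\|=o(\beta_n)$ when $n/n'\to1$. In particular, the coordinates of $Z_n$ are steady.

\emph{Step 3: comparing $W_n$ with $Z_n$.} Put $n_0=n-\lceil\sqrt n\rceil$. By \eqref{eq:sandwich}, $W_n$ lies between $(1-o(1))W'$ and $W'$, where
\[W'=\U^{-n}\Delta_\alpha F^{n-n_0}D_{n_0}=Z_{n_0}+O(\theta^{\sqrt n}).\]
Since $\theta^{\sqrt n}=o(\beta_n)$, this gives $W_n=Z_n+o(\beta_n)$.

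We also have $0\le W_n\le\U^{-n}\Delta_\alpha F^n=P_\alpha+O(\theta^n)$. Write $J(W_n)$ in blocks with respect to the support of $J(P_\alpha)$ and its complement. The complementary diagonal block is $O(\theta^n)$, so by positivity the off-diagonal blocks are $O(\theta^{n/2})$. Deleting these three blocks leaves $Y_n\in\langle P_\alpha\rangle$ with
\[W_n=Y_n+O(\theta^{n/2}),\qquad Y_n=Z_n+o(\beta_n).\]
The coordinates of $Y_n$ are thus eventually positive and steady. Substitute into \eqref{eq:pinch}, shift the index by $s$, and absorb $\U^{-s}$ and $f_{v^s}$ into the basis maps.
\end{proof}

\section{Lower Bounds on the Running Time of 2QCFA}\label{sec:lower}

\subsection{Interlacings}

A \emph{torus} is a compact connected abelian Lie group, possibly trivial. Let $\Lambda$ be a subgroup of $\Z^k$. A sequence $(S_j)$ of finite subsets of $\Lambda$ is \emph{spread} in $\Lambda$ if the following holds. For every $q\ge1$, every homomorphism $\chi$ from $q\Lambda$ to a torus with dense image, and every nonempty open subset $O$ of that torus, $\chi(S_j\cap q\Lambda)$ meets $O$ for all large $j$.

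\begin{definition}\label{def:inter}
An \emph{interlacing} of $L$ consists of a pattern
\[w(\mathbf n)=u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_k\]
with all $v_i$ nonempty, a subgroup $\Lambda\le\Z^k$, and two sequences $(S_j),(S_j')$ of finite subsets of $\Lambda\cap\mathbb N^k$, both spread in $\Lambda$, such that:
\begin{enumerate}[(i)]
\item $w(\mathbf n)\in L$ for $\mathbf n\in S_j$, and $w(\mathbf n)\notin L$ for $\mathbf n\in S'_j$;
\item the smallest coordinate $m_j$ occurring in $S_j\cup S_j'$ tends to infinity;
\item for each $i$, the ratio of the largest to the smallest value of $n_i$ on $S_j\cup S_j'$ tends to $1$.
\end{enumerate}
Let $\ell_j$ be the largest length of $w(\mathbf n)$ on $S_j\cup S_j'$. The \emph{depth} of the interlacing is $I(n)=\max\{m_j:\ell_j\le n\}$, with $\max\emptyset=0$.
\end{definition}

The next lemma supplies all the spread sequences we need. It includes very thin sets, such as arcs of a parabola.

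\begin{lemma}\label{lem:weyl}
Let $p=(p_1,\dots,p_d)$ be a tuple of distinct nonconstant monomials in $e$ variables. Let $B_j$ be obtained by deleting a fraction $o(1)$ of the points from a box in $\Z^e$ whose side lengths all tend to infinity. Then $(p(B_j))$ is spread in $\Z^d$.
\end{lemma}
\begin{proof}
Given $q$ and $\chi$, restrict the variables to multiples of $q$, so that $p$ takes values in $q\Z^d$. A nontrivial character of the torus pulls back to $\mathbf n\mapsto e^{2\pi i\omega\cdot\mathbf n}$ with $\omega\notin\mathbb Q^d$. The polynomial $\omega\cdot p(qx)$ then has an irrational nonconstant coefficient. By Weyl's theorem \cite{Weyl}, whose differencing proof is uniform in the position of the box, the average of $e^{2\pi i\omega\cdot p(qx)}$ tends to zero. The images under $\chi$ therefore equidistribute, and the deleted points do not affect this.
\end{proof}

\subsection{Multiplicative Stability of Absorbing Chains}

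The induction below changes the state space, so we work with general cones. Let $V$ be a finite-dimensional real space with a closed convex cone $K$ that spans $V$ and contains no line. Let $\tau$ be a linear functional that is positive on $K\setminus\{0\}$. A map is \emph{positive} if it respects the given cones, where $\R^2$ has its usual cone.

An \emph{absorbing chain} is a pair of positive maps $\Psi:V\to V$ and $E=(E^1,E^2):V\to\R^2$ such that $\id-\Psi$ is invertible and
\begin{equation}\label{eq:conserve}
\tau\Psi+E^1+E^2=\tau.
\end{equation}
Its \emph{absorption map} is $h=E(\id-\Psi)^{-1}$. The spectral radius of a positive map is an eigenvalue \cite[Chapter 1]{BP}, so that of $\Psi$ is less than one. Thus $h$ is positive and $h^1+h^2=\tau$. In particular, absorption maps are uniformly bounded.

Two sequences of positive maps $(A_n),(A_n')$ are \emph{matched} if there are finitely many positive maps $\Gamma_i$, independent of $n$, such that
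\[A_n=\sum_it_{n,i}\Gamma_i,\qquad A_n'=\sum_it'_{n,i}\Gamma_i,\qquad t_{n,i}\ge0,\quad t_{n,i}'=(1+o(1))t_{n,i}.\]
Matching is preserved by sums, compositions, and division by matched positive scalars. If the sequences are bounded, then so are the weights of the nonzero $\Gamma_i$, and hence $A_n-A_n'\to0$.

\begin{lemma}\label{lem:resolvent}
If $\Theta_n,\Theta_n'$ are matched and converge to a map $\Theta$ of spectral radius less than one, then $(\id-\Theta_n)^{-1}$ and $(\id-\Theta_n')^{-1}$ are matched for large $n$.
\end{lemma}
\begin{proof}
Let $d=\dim V$ and $M\ge d$. Reducing $x^M/(1-x)$ modulo the characteristic polynomial of $\Theta_n$ gives
\[(\id-\Theta_n)^{-1}=\sum_{j<M}\Theta_n^j+\sum_{j<d}c_{M,j}(\Theta_n)\Theta_n^j,\]
where the $c_{M,j}$ are continuous near $\Theta$. The companion matrix of $\Theta$ has spectral radius less than one, so $c_{M,j}(\Theta)\to0$ as $M\to\infty$. Fix $M$ with all $|c_{M,j}(\Theta)|<1$. The two inverses are then polynomials in $\Theta_n$ and $\Theta_n'$, respectively, whose coefficients converge to the same positive limits.
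\end{proof}

\begin{lemma}\label{lem:stable}
Let $(\Psi_n,E_n)$ and $(\Psi_n',E_n')$ be absorbing chains, with $\Psi_n,\Psi_n'$ matched and $E_n,E_n'$ matched. Then their absorption maps satisfy $h_n-h_n'\to0$.
\end{lemma}
\begin{proof}
We induct on $\dim V$, the case $V=0$ being trivial. We may pass to subsequences, and we apply each construction to both chains. The two steps adapt state reduction \cite{GTH} and Doeblin's splitting from classical Markov chains.

\emph{Step 1: removing self-loops.} Write $V=\bigoplus_\alpha V_\alpha$ with $K=\bigoplus_\alpha(K\cap V_\alpha)$, using as many nonzero summands as possible. Let $\pi_\alpha$ be the corresponding projections, which are positive. Split each fixed map $\Gamma_i$ in the representation of $\Psi_n$ into pieces $\Gamma_i\pi_\alpha$. Call such a piece \emph{trivial} if it is a scalar multiple of $\pi_\alpha$.

If $\pi_\alpha-t\Gamma_i\pi_\alpha$ is positive for some $t>0$, then the piece is trivial. Indeed, every extreme ray of $K\cap V_\alpha$ is then an eigenvector of $\Gamma_i$. Grouping these rays by eigenvalue decomposes the cone, so by maximality there is only one eigenvalue.

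Write $\Psi_n\pi_\alpha=(1-e_{n,\alpha})\pi_\alpha+R_{n,\alpha}$, where $R_{n,\alpha}$ collects the nontrivial pieces. By \eqref{eq:conserve},
\[e_{n,\alpha}\,\tau\pi_\alpha=\tau R_{n,\alpha}+(E_n^1+E_n^2)\pi_\alpha.\]
Evaluating at a fixed nonzero point of $K\cap V_\alpha$ shows that $e_{n,\alpha}$ and $e'_{n,\alpha}$ are matched. They are positive, since otherwise the chain would fix $V_\alpha$ pointwise. Replace the chain by
\[\Big(\sum_\alpha R_{n,\alpha}/e_{n,\alpha},\ \sum_\alpha E_n\pi_\alpha/e_{n,\alpha}\Big).\]
This multiplies both $\id-\Psi_n$ and $E_n$ on the right by $\sum_\alpha\pi_\alpha/e_{n,\alpha}$. So it preserves \eqref{eq:conserve}, the absorption map, and matching.

Now pass to a subsequence on which all weights in $\Psi_n$ converge, with limit map $\Psi$. Only nontrivial pieces remain, so the observation above shows that $\Psi\ne\id$.

\emph{Step 2: reducing the dimension.} Let $P$ be the Ces\`aro limit of the powers of $\Psi$. It is a positive projection onto the fixed space $V'\ne V$. With $d=\dim V+1$, we can write $P=\sum_{j<d}q_j\Psi^j$ for real numbers $q_j$. Put $g(x)=d^{-1}\sum_{j<d}x^j$. Then $|g(x)|<1$ when $|x|\le1$ and $x\ne1$. Also $1-g(x)=(1-x)g_1(x)$, where $g_1$ has nonnegative coefficients.

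Choose $0<\delta<1$ with $\delta|q_j|<1/d$ for all $j$, and let $\Theta_n=g(\Psi_n)-\delta P$. Expand this expression in products of the fixed maps. A product with $j$ factors has coefficient $t_n/d-\delta q_jt$, where $t_n$ is the product of the weights and $t$ is its limit. If $t>0$, this coefficient has a positive limit, the same for both chains. If $t=0$, it equals $t_n/d$. Hence $\Theta_n,\Theta_n'$ are positive and matched for large $n$.

Their limit acts as $1-\delta$ on $V'$ and as $g(\Psi)$ on $\ker P$, so it has spectral radius less than one. By Lemma~\ref{lem:resolvent}, $G_n=(\id-\Theta_n)^{-1}$ and $G_n'$ are matched and bounded. The identity $h_n(\id-g(\Psi_n))=E_ng_1(\Psi_n)$ rearranges to
\begin{equation}\label{eq:reduce}
h_n=\widetilde E_n+h_n\widetilde\Psi_n,\qquad\widetilde E_n=E_ng_1(\Psi_n)G_n,\quad\widetilde\Psi_n=\delta PG_n.
\end{equation}
The map $\widetilde\Psi_n$ has range in $V'$, and $\id-\widetilde\Psi_n=(\id-g(\Psi_n))G_n$ is invertible. Adding the two coordinates of \eqref{eq:reduce} gives \eqref{eq:conserve} for $(\widetilde\Psi_n,\widetilde E_n)$. Its restriction to $V'$, with cone $PK$, is therefore an absorbing chain with absorption map $h_n|_{V'}$.

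The two restricted chains are matched, so $(h_n-h_n')|_{V'}\to0$ by induction. Since $\widetilde E_n-\widetilde E_n'\to0$ and $\widetilde\Psi_n-\widetilde\Psi_n'\to0$, equation \eqref{eq:reduce} gives $h_n-h_n'\to0$ on all of $V$.
\end{proof}

\subsection{The Exponential Lower Bound}

The idea is as follows. A machine that runs in subexponential time cannot notice the error in Lemma~\ref{lem:block}. Its acceptance probability then depends only on a vector of weights and a point of a torus. Across an interlacing the weights barely change, and both members and nonmembers come close to every point of the torus. It remains to find one region of the torus where the acceptance probability is stable in both arguments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:rem}, it suffices to find $c>0$ such that $T(\ell_j)\ge2^{cm_j}$ for all large $j$, where $T(n)$ is taken to be the largest expected running time on inputs of length at most $n$. Let $\epsilon<1/2$ be the error bound.

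\emph{Step 1: the chain of visits.} Cut the tape into the segments
\[\#_Lu_0,\quad v_1^{n_1},\quad u_1,\quad\dots,\quad v_k^{n_k},\quad u_k\#_R.\]
Let $V$ be a direct sum of copies of $\Herm(H)$, one for each segment and each side from which it can be entered. Give $V$ the positive semidefinite cone, and let $\tau$ be the total trace. The transfer operators define a positive map $\Psi(\mathbf n)$ that performs one visit. Let $E^1(\mathbf n)$ be the probability of accepting during that visit, and $E^2(\mathbf n)$ the probability of neither accepting nor leaving. These satisfy \eqref{eq:conserve}.

We start the chain with $\rho_0$ entering the last segment. The acceptance probability is $\sum_iE^1(\mathbf n)\Psi(\mathbf n)^i\rho_0$. For $\mathbf n\in S_j\cup S_j'$, the expected number of visits is $O(T(\ell_j)+1)$.

\emph{Step 2: weights and rotations.} Apply Lemma~\ref{lem:block} to every $v_i$ in both directions, and let $q$ be a common multiple of the resulting integers. For $\mathbf n\in q\Lambda$, let $\chi(\mathbf n)$ be the tuple of the $2k$ unitary powers that occur. The closure of $\chi(q\Lambda)$ is a compact abelian Lie group. After multiplying $q$ by its number of components, we may assume that it is a torus $\T$.

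The operations $l_{v_i^{n}}$ and $r_{v_i^n}$ increase with $n$. So do the two functionals giving the probability of never leaving $v_i^n$. Each therefore has a limit $\Phi$ and lies in $\langle\Phi\rangle$, and its coordinates in an adapted basis tend to $1$. The contributions of the other segments are constant. Thus, for some $\theta\in(0,1)$ and all $\mathbf n\in(S_j\cup S_j')\cap q\Lambda$ with $j$ large,
\[\Psi(\mathbf n)=\widetilde\Psi(\mathbf n)+O(\theta^{m_j}),\qquad\widetilde\Psi(\mathbf n)=\sum_at_a(\mathbf n)\Gamma_a(\chi(\mathbf n)),\qquad E(\mathbf n)=\sum_at_a(\mathbf n)E_a.\]
Here the index set is fixed and finite, and $\Gamma_a(z)$ and $E_a$ are positive maps, possibly zero. Each $t_a$ is a steady function of one coordinate of $\mathbf n$. The point $z\in\T$ enters $\Gamma_a(z)$ only through a unitary conjugation of its output. In particular, $\tau\Gamma_a(z)$ does not depend on $z$.

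\emph{Step 3: restoring conservation.} Let $\kappa=\theta^{m_j/3}$. Multiply $\widetilde\Psi$ and $E$ by $1-\kappa$, and add to the second exit the functional
\[\tau-(1-\kappa)(\tau\widetilde\Psi+E^1+E^2)=\kappa\tau+O(\theta^{m_j}).\]
In a fixed basis of positive functionals with sum $\tau$, its coordinates are $\kappa(1+o(1))$. Adjoin these functionals to the list of the $E_a$, and write $\mathbf t_j(\mathbf n)$ for the resulting vector of weights.

Let $\mathcal A$ be the set of strictly positive weight vectors $\mathbf t$ for which $(\sum_at_a\Gamma_a(z),\sum_at_aE_a)$ satisfies \eqref{eq:conserve}. This set does not depend on $z$. For $\mathbf t\in\mathcal A$ the pair is an absorbing chain, because its second exit is strictly positive. Let $p(\mathbf t,z)=h^1(\rho_0)$ be its acceptance probability. For large $j$ we have $\mathbf t_j(\mathbf n)\in\mathcal A$, and
\begin{equation}\label{eq:approx}
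\big|p(\mathbf t_j(\mathbf n),\chi(\mathbf n))-\Pr[N\text{ accepts }w(\mathbf n)]\big|=O\big(\kappa(T(\ell_j)+1)\big).
\end{equation}
To see this, first stop the true chain with probability $\kappa$ at each visit. That changes the acceptance probability by at most $\kappa$ times the expected number of visits. Next replace $\Psi$ by $\widetilde\Psi$. Both $(1-\kappa)\Psi$ and $(1-\kappa)\widetilde\Psi$ multiply the trace of positive elements by at most $1-\kappa/2$, so both resolvents have norm $O(1/\kappa)$. The resolvent identity bounds the second change by $O(\theta^{m_j}/\kappa^2)=O(\kappa)$.

Put $d(\mathbf t,\mathbf t')=\max_a|\log(t_a/t_a')|$. By steadiness and Definition~\ref{def:inter},
\begin{equation}\label{eq:close}
\max\big\{d(\mathbf t_j(\mathbf n),\mathbf t_j(\mathbf n')):\mathbf n,\mathbf n'\in(S_j\cup S_j')\cap q\Lambda\big\}\longrightarrow0.
\end{equation}
Suppose, for a contradiction, that $T(\ell_j)\le\theta^{-m_j/4}$ for infinitely many $j$. Restrict to these $j$. The right side of \eqref{eq:approx} then tends to zero.

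\emph{Step 4: a stable region.} Let $\eta=(1-2\epsilon)/4$, and for $i\ge1$ define
\[\T_i=\{z\in\T:|p(\mathbf t,z)-p(\mathbf t',z)|\le\eta\text{ for all }\mathbf t,\mathbf t'\in\mathcal A\text{ with }d(\mathbf t,\mathbf t')\le1/i\}.\]
These sets are closed. They cover $\T$, since a point outside all of them would give two matched sequences contradicting Lemma~\ref{lem:stable}. By the Baire category theorem, some $\T_i$ contains a nonempty open set $O$.

For each $j$, let $\mathbf t_j^*$ be one of the vectors $\mathbf t_j(\mathbf n)$. By Cramer's rule, $p(\mathbf t_j^*,z)=g_j(z)/g'_j(z)$, where $0\le g_j\le g_j'$ and $g_j'>0$. Both functions lie in a finite-dimensional space of trigonometric polynomials on $\T$ that does not depend on $j$. Normalize so that $\max g_j'=1$, and pass to a subsequence on which both converge uniformly. The limit of $g_j'$ is a nonzero analytic function on the connected group $\T$, so it is nonzero somewhere in $O$. Near such a point, $p(\mathbf t_j^*,\cdot)$ converges uniformly to a continuous function. After shrinking $O$, we may assume that $p(\mathbf t_j^*,\cdot)$ varies by at most $\eta$ on $O$ for all large $j$.

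Both sequences are spread. So for large $j$ there are $\mathbf n\in S_j\cap q\Lambda$ and $\mathbf n'\in S_j'\cap q\Lambda$ with $\chi(\mathbf n),\chi(\mathbf n')\in O$. By \eqref{eq:close} and the choice of $O$,
\[\big|p(\mathbf t_j(\mathbf n),\chi(\mathbf n))-p(\mathbf t_j(\mathbf n'),\chi(\mathbf n'))\big|\le3\eta.\]
By \eqref{eq:approx}, the same difference is at least $1-2\epsilon-o(1)=4\eta-o(1)$. This contradiction proves the theorem, with $c=\frac14\log_2(1/\theta)$.
\end{proof}

\subsection{Lower Bounds for Particular Languages}

For $j\ge1$, let $h=\lfloor\sqrt j\rfloor$ and define the integer intervals
\[J=[j,j+h],\qquad J'=[j+h+1,j+2h],\qquad J''=[j^2,(j+h)^2].\]
All the sequences below are spread by Lemma~\ref{lem:weyl}.

\begin{proof}[Proof of Corollary~\ref{cor:lang}]
For $L_<$, use the pattern $a^{n_1}b^{n_2}$, with $\Lambda=\Z^2$, $S_j=J\times J'$ and $S_j'=J'\times J$. The depth is $\Theta(n)$.

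For $L_{bal}$, write $a$ and $b$ for the opening and closing parentheses. Use the pattern $a^{n_1}b^{n_2}a^{n_3}b^{n_4}$ and the subgroup $\Lambda=\{n_1+n_3=n_2+n_4\}$, identified with $\Z^3$ by its first three coordinates. Such a word is balanced exactly when $n_1\ge n_2$. Take $S_j=J'\times J\times J$ and $S_j'=J\times J'\times J$. All four exponents are $j+O(h)$, so the depth is $\Theta(n)$.

For $L_{sq}$, use $a^{n_1}b^{n_2}$ with $\Lambda=\Z^2$, $S_j=\{(x,x^2):x\in J\}$ and $S_j'=(J\times J'')\setminus S_j$. Here $m_j=j$ and $\ell_j=\Theta(j^2)$, so the depth is $\Theta(\sqrt n)$.
\end{proof}

The bound for $L_<$ is attained classically, by the method of Freivalds \cite{Fre}. On input $a^ib^j$, repeat rounds that accept with probability $\frac124^{-(2i+1)}$ and reject with probability $\frac124^{-2j}$. Thus qubits give an exponential speedup for testing whether two counts are equal, but the time to decide which is larger remains $2^{\Theta(n)}$.

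\section{The Word Problem of a Group}\label{sec:groups}

Let $\Sigma$ be a finite generating set of $G$, closed under inverses, and let $\phi:\Sigma^*\to G$ be evaluation. The \emph{word problem} is $W_G=\phi^{-1}(1)$. Our results hold for every choice of $\Sigma$.

\subsection{Linearity of Groups with Recognizable Word Problem}

We first express acceptance probabilities through a matrix representation of $\Sigma^*$. The input is padded with words representing $1$, chosen so that the same states are trapped at every boundary.

\begin{lemma}\label{lem:rep}
For every 2QCFA $N$ over $\Sigma$ there are a map $w\mapsto\widehat w$ with $\phi(\widehat w)=\phi(w)$, a homomorphism $\mu$ from $\Sigma^*$ to a monoid of real matrices, and finitely many linear functionals $\nu_i,\delta_i$ on these matrices such that, for every $w$,
\[\Pr[N\text{ accepts }\widehat w]=\lim_{s\downarrow0}\frac{\sum_i\nu_i(\mu(w))s^i}{\sum_i\delta_i(\mu(w))s^i},\]
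and the denominator is positive for $0<s<1$.
\end{lemma}
\begin{proof}
Choose words $u,v$ for which the fixed space $Z$ of $r_ul_v$ has the largest possible dimension. By Lemma~\ref{lem:trap}(i), $Z$ is also the fixed space of $r_xl_y$ whenever $x$ ends with $u$ and $y$ begins with $v$. Extending $u$ on the left and $v$ on the right, we may assume $\phi(u)=\phi(v)=1$. Put $y_\sigma=v\sigma u$ and $\widehat w=uy_{w_1}\cdots y_{w_n}$.

For $0<s<1$, define $X_x^s$ like $r_{\#_Lx}$, but weight each path by $1-s$ for every visit to $\#_L$. Then \eqref{eq:compose} holds with $X^s_{xy}$ and $X_x^s$ in place of $r_{xy}$ and $r_x$. Also $X_x^s=r_x+(1-s)Y$, where $Y$ is CP and $r_x+Y$ is an operation. If $\rho\ge0$ is fixed by $X_x^sl_y$, comparing traces gives $Yl_y\rho=0$. Together with Lemma~\ref{lem:trap}(i), this shows that $X_x^sl_y$ and $r_xl_y$ have the same fixed space.

We may therefore use a single projection $\varpi$ at every boundary preceding a block $y_\sigma$. By Lemmas~\ref{lem:trap} and~\ref{lem:minors}, there are matrices $\mu_\sigma$, independent of $s$, such that $\mathbf m(X^s_{\widehat w})$ is a positive multiple of
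\[\mu_{w_n}\cdots\mu_{w_1}\mathbf m(X_u^s).\]
Applying Lemma~\ref{lem:minors}(ii) to $X=(1-s)r_{\#_L}$ shows that $\mathbf m(X_u^s)$ is itself a positive multiple of a vector of polynomials in $s$.

Let $a$ be the functional giving the probability of accepting during one visit to $\#_R$. By monotone convergence,
\[\Pr[N\text{ accepts }\widehat w]=\lim_{s\downarrow0}a\big(\id-(1-s)X_{\widehat w}^s\,l_{\#_R}\big)^{-1}\rho_0.\]
The inverted map has positive determinant. By Lemma~\ref{lem:minors}(i), the expression inside the limit is a quotient of linear functions of $\mathbf m(X^s_{\widehat w})$ with coefficients polynomial in $s$, whose denominator is that determinant. Take $\mu(\sigma)$ to be the transpose of $\mu_\sigma$.
\end{proof}

The next lemma will bound the kernel of the representation of $G$ that we construct.

\begin{lemma}\label{lem:cones}
Let $A$ be a finite-dimensional unital real algebra and $G_0$ a group. Suppose $(C_g)_{g\in G_0}$ are convex cones, each spanning $A$, with $C_gC_h\subseteq C_{gh}$. If a nonzero linear functional $\psi$ is nonnegative on $C_1$ and nonpositive on every other $C_g$, then $|G_0|\le2$.
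\end{lemma}
\begin{proof}
Pass to the quotient by the proper ideal $\{x:\psi(AxA)=0\}$. The closure $C$ of $C_1$ then contains no line, since $\pm x\in C$ implies $\psi(C_1xC_1)=0$. Fix $y$ in the interior of $C_1$. Let $F$ be a minimal nonzero face of $C$ with $CF\subseteq F$. Its span is a left ideal.

Let $0\ne\xi\in F$, and let $F'\subseteq F$ be the face generated by $y\xi$. For each $x\in C$ we have $cy-x\in C$ for large $c$, so $C\xi\subseteq F'$. Thus $F'\ne0$. It also follows that $CF'\subseteq F'$, since $xF'$ lies in the face generated by $xy\xi\in C\xi$. By minimality $F'=F$, which says that $y\xi$ is in the relative interior of $F$.

The Perron--Frobenius theorem for cones \cite[Chapter 1]{BP} now applies to left multiplication by $y$ on the span of $F$. It gives $\varrho>0$, a point $\xi_0\in F$, and a functional $\ell$ with $\ell(\xi_0)=1$, such that
\[\varrho^{-n}y^n\xi\longrightarrow\ell(\xi)\xi_0\qquad\text{for all $\xi$ in the span of $F$}.\]
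Define $\lambda(x)=\ell(x\xi_0)$, a nonzero functional on $A$. Choose $x',x''\in C_1$ with $\psi(x'\xi_0x'')>0$. If $x\in C_g$ with $g\ne1$, then $x'y^nx\xi_0x''$ lies in the closure of $C_g$, so $\psi$ is nonpositive on it. Dividing by $\varrho^n$ and letting $n\to\infty$ gives $\lambda(x)\le0$.

Since $C_g$ spans $A$, for each $g\ne1$ there is $x_g\in C_g$ with $\lambda(x_g)<0$. For $g,h\ne1$,
\[\varrho^{-n}\lambda(x_gy^nx_h)\longrightarrow\lambda(x_g)\lambda(x_h)>0.\]
As $x_gy^nx_h\in C_{gh}$, this forces $gh=1$. Hence $G_0$ has at most one nonidentity element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Lemma~\ref{lem:rep}, and write $p(w)=\Pr[N\text{ accepts }\widehat w]$. Choose $w_0$ so that $\mu(w_0)$ has minimal rank. This rank is positive, because the denominator never vanishes. Appending an inverse word, we may assume $\phi(w_0)=1$.

Let $S=w_0\Sigma^*w_0$ and $S_g=S\cap\phi^{-1}(g)$; every $S_g$ is nonempty. By minimality, all matrices in $\mu(S)$ have the same image $Y$ and the same kernel as $\mu(w_0)$. These two spaces are complementary, since $\mu(w_0)^2$ has the same rank. We may thus regard $\mu(S)$ as a subsemigroup of $\GL(Y)$.

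Let $A$ be the span of $\mu(S_1)$. It is an algebra, and by the Cayley--Hamilton theorem it contains the identity and the inverses of its invertible matrices. For $w\in S_g$ and $w'\in S_{g^{-1}}$ we have
\[\mu(w)A\mu(w')\subseteq A,\qquad\mu(S_g)\mu(w')\subseteq A^\times.\]
It follows that $\mu(w)$ normalizes $A$, and that $\mu(S_g)$ lies in one coset of $A^\times$. After complexifying, we obtain a homomorphism from $G$ to $\mathcal N/A_\C^\times$, where $\mathcal N$ is the normalizer of $A_\C$ in $\GL(Y_\C)$. A quotient of a linear algebraic group by a closed normal subgroup is linear \cite[Theorem 6.8]{Bor}. So $G/G_0$ is linear, where $G_0$ is the kernel.

For $g\in G_0$, the set $\mu(S_g)$ lies in $A$. It spans $A$, since it contains $\mu(w)\mu(S_1)$ for any $w\in S_g$. Let $i$ be the least index for which $\delta_i$ does not vanish on $A$. For $w\in S_g$ with $g\in G_0$, divide the numerator and denominator in Lemma~\ref{lem:rep} by $s^i$ and let $s\downarrow0$. This gives
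\[\delta_i(\mu(w))\ge0,\qquad\nu_i(\mu(w))=p(w)\,\delta_i(\mu(w)).\]
The functional $\psi=2\nu_i-\delta_i$ therefore takes the value $(2p(w)-1)\delta_i(\mu(w))$ at $\mu(w)$. It is nonnegative and not identically zero on $\mu(S_1)$, and nonpositive on $\mu(S_g)$ for $1\ne g\in G_0$. Lemma~\ref{lem:cones}, applied to the cones generated by the sets $\mu(S_g)$, gives $|G_0|\le2$.
\end{proof}

\subsection{The Running Time of Word Problems}

\begin{proposition}\label{prop:heis}
If $G$ contains the discrete Heisenberg group, then $W_G$ has an interlacing of depth $\Theta(n)$.
\end{proposition}
\begin{proof}
Let the words $x,y$ represent generators of this subgroup, and let $\bar x,\bar y$ represent their inverses. Their commutator $z$ has infinite order and commutes with both. The word
\[x^ay^b\bar x^a\bar y^b\,y^dx^c\bar y^d\bar x^c\]
represents $z^{ab-cd}$. Its exponent vectors form a subgroup $\Lambda\le\Z^8$, identified with $\Z^4$ by $(a,b,c,d)$. Take
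\begin{align*}
S_j&=\{(s_1s_2,\ s_3s_4,\ s_1s_3,\ s_2s_4):s_1,s_2,s_3,s_4\in J\},\\
S_j'&=\{(a,b,c,d)\in(J'')^4:ab\ne cd\}.
\end{align*}
All points of $S_j$ satisfy $ab=cd$. Both sequences are spread by Lemma~\ref{lem:weyl}, and every exponent is $(1+o(1))j^2$. Hence $m_j$ and $\ell_j$ are both $\Theta(j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose a 2QCFA recognizes $W_G$ with bounded error. The number of elements of $G$ of length at most $n$ is at most $D_{W_G}(2n)$ \cite[Section 6.1]{R21}. So if $G$ has exponential growth, \eqref{eq:rem} gives the claim.

Otherwise, Theorem~\ref{thm:linear} provides a quotient $G/G_0$, with finite kernel, that is linear over $\C$ and has subexponential growth. Such a group has polynomial growth, by the theorems of Tits, Milnor and Wolf \cite{Tits,Mil,Wolf}. Then $G$ has polynomial growth as well, and is virtually nilpotent by Gromov's theorem \cite{Gro}. A finitely generated virtually nilpotent group that is not virtually abelian contains the Heisenberg group (see \cite[Theorem 12]{HRRT}). Proposition~\ref{prop:heis} and Theorem~\ref{thm:main} finish the proof.
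\end{proof}

Combining this with Remscrim's algorithm for virtually abelian groups \cite{R20} gives the classification.

\begin{corollary}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is virtually abelian;
\item a bounded-error 2QCFA recognizes $W_G$ in expected polynomial time;
\item a bounded-error 2QCFA recognizes $W_G$ in expected time $2^{o(n)}$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:groups} also shows that no 2QCFA recognizes the word problem of a group of intermediate growth, whatever its running time.

For completeness we record a matching upper bound. It is a direct application of the restart method of Yakary{\i}lmaz and Say \cite{YS}.

\begin{proposition}\label{prop:upper}
If the finitely generated group $G$ is linear over $\overline{\mathbb Q}$, then a bounded-error 2QCFA recognizes $W_G$ in expected time $2^{O(n)}$.
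\end{proposition}
\begin{proof}
By restriction of scalars, $G$ has a faithful representation $\pi$ by rational matrices. The machine runs in rounds, and a fair coin chooses one of two experiments in each round.

The first experiment prepares a unit vector proportional to the pair $(\id,1)$. On reading $\sigma$, it performs a measurement with Kraus operator $(M,t)\mapsto\gamma(M\pi(\sigma),t)$, for a small constant $\gamma>0$; the complementary outcome ends the round. At $\#_R$, it rejects on the outcome with Kraus operator $(M,t)\mapsto\gamma(M-t\,\id,0)$. The rejection probability is a constant times $\gamma^{2|w|}\|\pi(w)-\id\|_2^2$. This is zero on $W_G$. Elsewhere it is at least $\kappa^{|w|+1}$ for a constant $\kappa>0$, because denominators grow at most exponentially.

The second experiment accepts with probability $\kappa^{|w|+1}/3$. The error is at most $1/4$, and the expected number of rounds is $2^{O(n)}$.
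\end{proof}

In particular, the optimal expected running time for the Heisenberg group is $2^{\Theta(n)}$, whereas \eqref{eq:rem} gives only a polynomial.

\section{Discussion}\label{sec:disc}

The two terms in Theorem~\ref{thm:main} reflect different limitations. Nonregularity counts the prefixes that a machine must distinguish, and it remains the source of the lower bound for palindromes. Interlacings show that, in subexponential time, a machine obtains only rotations and approximate lengths from long periodic blocks. For word problems, the two bounds and Theorem~\ref{thm:linear} leave no optimal running time between polynomial and exponential.

Our proof uses compactness and Baire category, and it gives no explicit dependence on the machine. Unlike \eqref{eq:rem}, it therefore does not extend directly to machines whose memory grows with the input.

\begin{openProb}
Can a quantum Turing machine using space $o(\log\log n)$ recognize the word problem of the Heisenberg group in expected polynomial time?
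\end{openProb}

Theorem~\ref{thm:linear} and Proposition~\ref{prop:upper} also leave a gap concerning recognition without a time bound.

\begin{openProb}
Does every finitely generated subgroup of $\GL_d(\C)$ have a word problem that is recognized by a bounded-error 2QCFA?
\end{openProb}

\end{document}
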